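\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Isoparametric hypersurfaces]{Isoparametric hypersurfaces with
multiplicities $(3,4)$, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chi proved that an isoparametric hypersurface in $S^{15}$ with four principal
curvatures and multiplicities $(3,4)$ has focal points of Condition A and is
of OT-FKM type. We give a short proof of both assertions, assuming only
M\"unzner's structure theory and the expansion formula of Ozeki and Takeuchi.

A point of Condition A exists because the tangent bundle of $S^4$ does not
split. At such a point the Cartan-M\"unzner polynomial and its Clifford system
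can be written down in quaternions. No commutative algebra and no earlier
characterization of the OT-FKM type are needed.
\end{abstract}

\maketitle

\section{Introduction}
A connected hypersurface of a sphere is isoparametric if it has constant
principal curvatures. Cartan classified those with at most three distinct
principal curvatures, and M\"unzner~\cite{Mu} showed that the only other
possible numbers are four and six. When there are four, their multiplicities
alternate between two values $m_1\leq m_2$, and the hypersurface lies in a
level set of a homogeneous quartic $F$, its Cartan-M\"unzner polynomial. On
the unit sphere $F$ attains its extreme values $1$ and $-1$ along the focal
manifolds $M_+$ and $M_-$. We choose the sign of $F$ so that these have
codimensions $m_1+1$ and $m_2+1$.

Extending a construction of Ozeki and Takeuchi~\cite{OT}, Ferus, Karcher and
M\"unzner~\cite{FKM} obtained examples from Clifford systems, that is, from
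anticommuting symmetric involutions $P_0,\dots,P_m$ of the ambient Euclidean
space. A hypersurface is of {\em OT-FKM type} if, for such a system,
$$
\pm F(X)=|X|^4-2\sum_{i=0}^m\ip{P_iX}{X}^2 .
$$
Cecil, Chi and Jensen~\cite{CCJ} proved that this always holds when
$m_2\geq 2m_1-1$. Other proofs for that range are due to Immervoll~\cite{I}
and Chi~\cite{C2}. The pairs then left open were $(3,4),(4,5),(6,9)$ and
$(7,8)$, and Chi settled them in~\cite{C2},~\cite{C3},~\cite{C4}.

Our subject is the main theorem of~\cite{C2}. A point of $M_+$ is of
{\em Condition A} if the kernel of the shape operator there is independent of
the unit normal. The theorem says that for $(m_1,m_2)=(3,4)$ such points exist
and the hypersurface is of OT-FKM type.

Chi argues by contradiction. In the absence of such points, a dimension
estimate and Serre's criterion show that the components of the second
fundamental form of $M_+$ are a regular sequence. This leads to the hypotheses
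of the moving frame characterization of the OT-FKM type
in~\cite[Theorem 24]{CCJ} (see also~\cite{C1}), and so to an example that does
have points of Condition A. He then concludes with the theorem of Dorfmeister
and Neher~\cite{DN} (see also~\cite{CA}) that Condition A implies the OT-FKM
type.

The proof below uses none of these results. To each great circle normal to the
focal manifolds we attach a trilinear form $\alpha$ on
$\R^3\times\R^4\times\R^3$, whose vanishing gives a point of Condition A.
Fixing any one argument of $\alpha$ produces a block of a focal shape operator,
and a parity argument shows that this block has singular values $s,s,0$. It
follows that a nonzero $\alpha$ singles out a subspace of dimension $2$ or $3$
in the middle factor $\R^4$, and does so continuously. The circles through a
given point of $M_-$ are parametrized by its unit normal sphere $S^4$, and the
middle factor is the tangent space of this sphere. Since $TS^4$ does not split,
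$\alpha$ vanishes somewhere. The expansion formula then gives $F$ explicitly.

Several ingredients have antecedents. The three descriptions of $\alpha$
in~\eqref{alpha} are a form of the duality between the focal manifolds
in~\cite[Section 2.2]{C3}. The part of Lemma~\ref{parity} about eigenvalues
strictly between $0$ and $1$ is contained in~\cite[Lemma 49]{CCJ}; what we add
is the parity of the rank. The idea of passing from Condition A to a
composition triple is due to Dorfmeister and Neher~\cite{DN}, and expansions of
$F$ at several focal points are compared in~\cite{CA}. Lemma~\ref{triple} is
the real four-dimensional case of McCrimmon's classification of composition
triples~\cite{Mc}. All of these are proved here in the form we need.
Characteristic classes of the curvature distributions were exploited by
Abresch~\cite{A}. Recently Qian and Tang~\cite{QT} used Euler numbers on normal
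spheres, through a curvature inequality, to obtain a common kernel in the case
of six principal curvatures.

\section{The background geometry}
From now on $(m_1,m_2)=(3,4)$. For a point $x$ of either focal manifold, let
$T_x$ and $N_x$ be its tangent and normal spaces in $S^{15}$, regarded as
subspaces of $\R^{16}$. Let $S^x_n$, or simply $S_n$, be the shape operator in
the direction $n\in N_x$. For a matrix $Z$ we put
$|Z|^2:=\operatorname{tr}(ZZ^{tr})$.

We quote two standard facts. The first is M\"unzner's description of a
{\em normal circle}, that is, a great circle normal to a focal manifold at some
point (\cite[I]{Mu}; see also~\cite[Chapter 3]{CR}).

\begin{proposition}\label{circle}
An oriented normal circle meets $M_+\cup M_-$ in eight successive points
$x_k$, $k$ modulo $8$, spaced $\pi/4$ apart, with $x_k\in M_+$ for odd $k$ and
$x_k\in M_-$ for even $k$. The orthogonal complement of its plane is the
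orthogonal sum of the principal spaces $V_1,V_2,V_3,V_4$ of the hypersurface,
of dimensions $3,4,3,4$ and indexed modulo $4$. We have
$$
N_{x_k}=\R x_{k+2}\oplus V_k,
$$
and the shape operator at $x_k$ in the direction $x_{k+2}$ equals $1,0,-1$ on
$V_{k+1},V_{k+2},V_{k+3}$, respectively.
\end{proposition}

In particular, a unit normal $n$ at $x$ is a point of the same focal manifold
as $x$, and
\begin{equation}\label{mirror}
N_n=\R x\oplus\ker S^x_n .
\end{equation}
The second fact is part of the expansion formula of Ozeki and
Takeuchi~\cite[I, pp 523--530]{OT}. It comes from comparing powers of $t$ in
$|\nabla F|^2=16|X|^6$ at $X=tx+y+n$.

\begin{proposition}\label{expansion}
Let $x\in M_+$, $y\in T_x$, $n\in N_x$, and let $(n_j)$ be an orthonormal basis
of $N_x$. Then
\begin{gather}
F(tx+y+n)=t^4+(2|y|^2-6|n|^2)t^2+8\ip{S_ny}{y}t+F(y+n),\label{exp1}\\
F(y)=|y|^4-2\sum_j\ip{S_{n_j}y}{y}^2.\label{exp2}
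\end{gather}
The same holds at $x\in M_-$ with $-F$ in place of $F$.
\end{proposition}

Write $F(\cdot,\cdot,\cdot,\cdot)$ for the symmetric $4$-linear form with
$F(X,X,X,X)=F(X)$. Polarizing the coefficient of $t$ in~\eqref{exp1} gives, for
$x\in M_\pm$, $n\in N_x$ and $y,y',y''\in T_x$,
\begin{equation}\label{polar}
F(x,y,y',y'')=0,\qquad \ip{S^x_ny}{y'}=\pm\tfrac32F(x,n,y,y').
\end{equation}

Finally, let $n,n'\in N_x$ be orthonormal, and put $S:=S_n$, $S':=S_{n'}$. By
Proposition~\ref{circle} we have $(S+tS')^3=(1+t^2)(S+tS')$, so that
$$
S^2S'+SS'S+S'S^2=S',\qquad SS'^2+S'SS'+S'^2S=S.
$$
Decompose $T_x$ into the eigenspaces of $S$ for $1,-1,0$. The first identity
says that the diagonal blocks of $S'$ vanish:
\begin{equation}\label{blocks}
S=\begin{pmatrix}I&0&0\\0&-I&0\\0&0&0\end{pmatrix},\qquad
S'=\begin{pmatrix}0&A&B\\A^{tr}&0&C\\B^{tr}&C^{tr}&0\end{pmatrix}.
\end{equation}
The upper left block of the second identity is
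\begin{equation}\label{AB}
AA^{tr}+2BB^{tr}=I.
\end{equation}
We call $A,B,C$ the blocks of $(x;n,n')$. On $M_+$ the block $A$ is $4$-by-$4$
and $B$ is $4$-by-$3$. On $M_-$ the block $A$ is $3$-by-$3$.

\section{The game plan}
This section reduces the theorem to the vanishing of one trilinear form. Fix a
normal circle, and let $u\in V_1$, $v\in V_2$, $w\in V_3$. All three vectors
are tangent at $x_4$, so $F(x_4,u,v,w)=0$ by~\eqref{polar}. Since
$x_1=(x_2-x_4)/\sqrt2$ and $x_3=(x_2+x_4)/\sqrt2$, we get
$$
F(x_1,u,v,w)=\tfrac1{\sqrt2}F(x_2,u,v,w)=F(x_3,u,v,w).
$$
By~\eqref{polar} again, we may therefore define
\begin{equation}\label{alpha}
\alpha(u,v,w):=\ip{S^{x_1}_uw}{v}=-\tfrac1{\sqrt2}\ip{S^{x_2}_vu}{w}
=\ip{S^{x_3}_wu}{v}.
\end{equation}

Suppose for the rest of this section that $\alpha=0$. For each unit
$u\in V_1$, the block $B:V_3\to V_2$ of $(x_1;x_3,u)$ is then zero. So
$|A|^2=4$ by~\eqref{AB}, and $8=|S_u|^2=2|A|^2+2|C|^2$ gives $C=0$. Thus every
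shape operator at $x_1$ annihilates $V_3$, and $x_1$ is of Condition A.

We now compute $F$. Put
$$
H_1:=\R x_1\oplus V_3,\qquad H_2:=N_{x_1},\qquad W:=V_2\oplus V_4.
$$
By~\eqref{mirror}, every unit $b\in H_2$ lies on $M_+$ and has $N_b=H_1$.
Applying~\eqref{mirror} at these points, we see that every unit $a\in H_1$ lies
on $M_+$ and has every such $b$ as a normal, so that $N_a=H_2$. In particular
$W$ is tangent to $M_+$ at both $a$ and $b$.

For arbitrary $X=a+b+y\in H_1\oplus H_2\oplus W$, set
$\Phi(a,b,y):=\frac32F(a,b,y,y)$, which equals $\ip{S^a_by}{y}$ when $|a|=1$.
Use~\eqref{exp1} to expand $F(X)$ at $a/|a|$, and then to expand $F(b+y)$ at
$b/|b|$. The result is
\begin{equation}\label{F1}
F(X)=|X|^4-8|a|^2|b|^2+8\Phi(a,b,y)-\bigl(|y|^4-F(y)\bigr).
\end{equation}
Moreover, if $b_1,\dots,b_4$ is an orthonormal basis of $H_2$,
then~\eqref{exp2} gives
\begin{equation}\label{F2}
|y|^4-F(y)=2\sum_j\Phi(a,b_j,y)^2\quad\text{for every unit }a\in H_1.
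\end{equation}

We evaluate~\eqref{F2} at $a=x_1$. Since $(S^{x_1}_b)^2=|b|^2I$ on $W$, the
restrictions $S_j$ of $S^{x_1}_{b_j}$ to $W$ are anticommuting symmetric
involutions. Their product $S_1S_2S_3S_4$ is a symmetric involution that
anticommutes with each of them. Its two eigenspaces $H_3,H_4$ are interchanged
by each $S_j$, so both have dimension $4$. Write $y=c+d\in H_3\oplus H_4$. The
four vectors $S_jc\in H_4$ are orthogonal and of length $|c|$, whence
$$
|y|^4-F(y)=8\sum_j\ip{S_jc}{d}^2=8|c|^2|d|^2.
$$
Now~\eqref{F2} shows, for all $a$ and $b$, that the quadratic form
$\Phi(a,b,\cdot)$ vanishes on $H_3$ and on $H_4$. Hence
$\Phi(a,b,c+d)=2\ip{Q(c,d)a}{b}$ for a bilinear map
$Q:H_3\times H_4\to\operatorname{Hom}(H_1,H_2)$. Equations~\eqref{F1}
and~\eqref{F2} become
\begin{gather}
F(X)=|X|^4-8|a|^2|b|^2-8|c|^2|d|^2+16\ip{Q(c,d)a}{b},\label{F3}\\
|Q(c,d)a|=|c|\,|d|\,|a|.\label{norm}
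\end{gather}

\begin{lemma}\label{triple}
After interchanging $H_3$ and $H_4$ if necessary, we can identify each $H_i$
isometrically with the quaternions $\HH$ so that either $Q(c,d)a=cda$ or
$Q(c,d)a=cad$.
\end{lemma}

\begin{proof}
Let $L_p$ and $R_p$ be left and right multiplication by $p$. Every
skew-symmetric operator on $\HH$ is $L_p+R_q$ with $p,q$ imaginary. For such
$p,q$, the operator $L_pR_q$ is a real scalar only if $p=0$ or $q=0$, because
the center of $\HH$ is $\R$. We first recall a classical consequence.

\smallskip
$(*)$ {\em Let $\Theta$ be a linear map from a Euclidean $4$-space to
$\operatorname{End}_{\R}(\HH)$ with $|\Theta(c)a|=|c||a|$ and $\Theta(c_0)=I$
for some $c_0$. Identify the $4$-space with $\HH$ by $c\mapsto\Theta(c)1$. Then
$\Theta(c)=L_c$ for all $c$, or $\Theta(c)=R_c$ for all $c$.}
\smallskip

Indeed, for $c\perp c_0$ the operator $\Theta(c)$ is skew-symmetric with scalar
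square. Writing it as $L_p+R_q$, we find that $L_pR_q$ is scalar, so $p=0$ or
$q=0$. A vector space contained in the union of two subspaces lies in one of
them, and $(*)$ follows.

Choose unit $c_0\in H_3$ and $d_0\in H_4$. Identify $H_1$ with $H_2$ by
$Q(c_0,d_0)$, and both with $\HH$. Apply $(*)$ to $Q(\cdot,d_0)$ and
$Q(c_0,\cdot)$, so that $c_0$ and $d_0$ become $1$. Since conjugation of $\HH$
exchanges left and right multiplications, we may assume $Q(c,1)=L_c$, while
$Q(1,d)$ is always $L_d$ or always $R_d$.

Let $c,d$ be nonzero and imaginary, and put
$$
D:=Q(c,d)-L_cQ(1,d),\qquad Y:=(I+sL_c)(I+tQ(1,d)).
$$
Then $Q(1+sc,1+td)=Y+stD$. By~\eqref{norm}, this operator and $Y$ multiply all
lengths by the same factor, which gives the polynomial identity
$$
Y^{tr}D+D^{tr}Y+stD^{tr}D=0.
$$
The coefficients of $1,s,t$ say that $D$ is skew-symmetric and anticommutes
with $L_c$ and with $Q(1,d)$. Write $D=L_p+R_q$ with $p,q$ imaginary. Then
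$0=L_cD+DL_c=-2\ip{c}{p}I+2L_cR_q$, so $q=0$.

If $Q(1,d)=R_d$, the same argument gives $p=0$. Thus $D=0$, and $Q(c,d)a=cad$
for all $c,d$ by bilinearity. If $Q(1,d)=L_d$, then by bilinearity every
$Q(c,d)$ is a left multiplication, say by $c\circ d$. Here
$|c\circ d|=|c||d|$, and $1$ is a two-sided unit for $\circ$. Applying $(*)$ to
$\Theta(c)d:=c\circ d$ gives $c\circ d=cd$ or $c\circ d=dc$. In the last case
we interchange $H_3$ and $H_4$.
\end{proof}

If $Q(c,d)a=cda$, then $\ip{cda}{b}=\ip{cd}{b\bar a}$ turns~\eqref{F3} into
\begin{equation}\label{first}
F(X)=|X|^4-8|cd-b\bar a|^2.
\end{equation}
For $e\in\HH$, the symmetric operator
$$
P_e(a,b,c,d):=(-\bar eb,\,-ea,\,e\bar d,\,\bar ce)
$$
satisfies $P_e^2=|e|^2I$ and $\ip{P_eX}{X}=2\ip{e}{cd-b\bar a}$. As $e$ runs
through an orthonormal basis of $\HH$, we obtain a Clifford system with
polynomial $F$.

If $Q(c,d)a=cad$, then $\ip{cad}{b}=\ip{ca}{b\bar d}$ turns~\eqref{F3} into
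\begin{equation}\label{second}
-F(X)=|X|^4-2(|a|^2-|b|^2-|c|^2+|d|^2)^2-8|ca+b\bar d|^2.
\end{equation}
This time we take the symmetric operators
$$
P_e(a,b,c,d):=(\bar ce,\,ed,\,e\bar a,\,\bar eb),\qquad
P(a,b,c,d):=(a,-b,-c,d).
$$
They satisfy $P_e^2=|e|^2I$, $P_eP=-PP_e$ and
$\ip{P_eX}{X}=2\ip{e}{ca+b\bar d}$. So $P$ and the four $P_e$ of an orthonormal
basis form a Clifford system with polynomial $-F$. We have proved the following
criterion.

\begin{proposition}\label{criterion}
If $\alpha=0$ for some normal circle, then its point $x_1\in M_+$ is of
Condition A, and the hypersurface is of OT-FKM type.
\end{proposition}

\section{The singular values of the blocks}
We now drop the assumption $\alpha=0$ and study the form $\alpha$ of an
arbitrary normal circle.

\begin{lemma}\label{parity}
Let $A$ be the block in~\eqref{blocks} at a point of either focal manifold.
Then every nonzero eigenvalue of $AA^{tr}$ has even multiplicity.
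\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_\ell$ be the eigenvalues of $AA^{tr}$, which lie
in $[0,1]$ by~\eqref{AB}. The $1$-eigenspaces of the shape operators form a
vector bundle over the unit sphere of $N_x$. This sphere is simply connected,
so the bundle is orientable. Along the loop
$$
n(t):=\cos(2t)\,n+\sin(2t)\,n',\qquad 0\leq t\leq\pi,
$$
the orthogonal projection onto the fiber is
$\Pi(t):=(S_{n(t)}^2+S_{n(t)})/2$. By~\eqref{blocks} and~\eqref{AB}, its upper
left block is
\begin{multline*}
\tfrac12(\cos^22t+\cos2t)I+\tfrac14\sin^22t\,(I+AA^{tr})\\
=\cos^2t\,(\cos^2t\,I+\sin^2t\,AA^{tr}).
\end{multline*}
Let the columns of $U(t)$ be a parallel orthonormal frame of the bundle along
the loop, so that $\Pi U=U$ and $\Pi\dot U=0$. Then $\dot U=\dot\Pi U$. This
linear differential equation has entire coefficients, so $U$ extends to an
entire function of $t$. Hence so does
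$$
\delta(t):=\det\bigl(U(0)^{tr}U(t)\bigr).
$$
Since $UU^{tr}=\Pi$, we have for real $t$, and therefore for all complex $t$,
\begin{equation}\label{square}
\delta(t)^2=\det\bigl(U(0)^{tr}\Pi(t)U(0)\bigr)
=\prod_{j=1}^{\ell}\cos^2t\,(\cos^2t+\lambda_j\sin^2t).
\end{equation}

Let $0<\lambda<1$. The function $\cos^2t+\lambda\sin^2t$ has a simple zero at
a complex $t_0$ with $\sin^2t_0=1/(1-\lambda)$. Neither $\cos t$ nor any factor
with $\lambda_j\neq\lambda$ vanishes there. So the multiplicity of $\lambda$ is
the order of $\delta^2$ at $t_0$, which is even.

By orientability, $\delta(\pi)=\delta(0)=1$. By~\eqref{square}, the only zero
of $\delta$ in $[0,\pi]$ is $\pi/2$, and its order is
$2\ell-\operatorname{rank}A$. Since $\delta$ does not change sign, the rank of
$A$ is even. Hence the eigenvalue $1$ has even multiplicity as well.
\end{proof}

Call a matrix $Z$ {\em balanced} if it is zero, or has rank $2$ and two equal
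nonzero singular values. Such a matrix satisfies
\begin{equation}\label{cubic}
ZZ^{tr}Z=\tfrac12|Z|^2Z.
\end{equation}
By a {\em slice} of $\alpha$ we mean the matrix, in orthonormal bases, of the
bilinear form obtained by fixing any one of its three arguments.

\begin{corollary}\label{slices}
Every slice of $\alpha$ is balanced.
\end{corollary}

\begin{proof}
On $M_-$ the block $A$ is $3$-by-$3$, so it is balanced by Lemma~\ref{parity}.
On $M_+$ the matrix $AA^{tr}$ is $4$-by-$4$, so all its eigenvalues, zero
included, have even multiplicity. The same then holds for $BB^{tr}$
by~\eqref{AB}. As $B$ has rank at most $3$, it is balanced.

Let $u,v,w$ be unit vectors. By~\eqref{alpha} and Proposition~\ref{circle}, the
slices $\alpha(u,\cdot,\cdot)$, $\alpha(\cdot,v,\cdot)$ and
$\alpha(\cdot,\cdot,w)$ are, up to scale and transposition, the block $B$ of
$(x_1;x_3,u)$, the block $A$ of $(x_2;x_4,v)$ and the block $B$ of
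$(x_3;x_1,w)$. For the last one, note that $x_1=-x_5$.
\end{proof}

Define a symmetric operator $G_2$ on $V_2$ by
$\ip{G_2v}{v}:=|\alpha(\cdot,v,\cdot)|^2$, and define $G_1$ on $V_1$ and $G_3$
on $V_3$ in the same way. All three have the same trace $|\alpha|^2$, the sum
of the squares of the components of $\alpha$.

\begin{lemma}\label{projection}
If $\alpha\neq0$, then $G_2$ is a positive multiple of an orthogonal projection
of rank $2$ or $3$.
\end{lemma}

\begin{proof}
Take orthonormal eigenbases of $G_1,G_2,G_3$, with eigenvalues
$\lambda_i,\mu_j,\nu_k$. Let $\alpha_{ijk}$ be the components of $\alpha$, and
let $Z_j$ be the slice with $(i,k)$-entry $\alpha_{ijk}$. Then
$$
\sum_qZ_qZ_q^{tr}=G_1,\qquad \sum_qZ_q^{tr}Z_q=G_3,\qquad
\Bigl|\sum_qv_qZ_q\Bigr|^2=\sum_q\mu_qv_q^2.
$$
By Corollary~\ref{slices}, $Z=\sum_qv_qZ_q$ satisfies~\eqref{cubic} for all
$v$. Apply $\frac12\sum_q\partial^2/\partial v_q^2$ to this identity and take
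the coefficient of $v_j$. We obtain
$$
G_1Z_j+Z_jG_3+\sum_qZ_qZ_j^{tr}Z_q=\bigl(\tfrac12|\alpha|^2+\mu_j\bigr)Z_j.
$$
The $(i,k)$-entry of this equation can be written
$$
2\mu_j\alpha_{ijk}=\bigl(\lambda_i+\mu_j+\nu_k-\tfrac12|\alpha|^2\bigr)
\alpha_{ijk}+\sum_{p,q,r}\alpha_{iqr}\alpha_{pjr}\alpha_{pqk}.
$$
The right side treats the three arguments of $\alpha$ alike. So the same
computation with the other two families of slices shows that it also equals
$2\lambda_i\alpha_{ijk}$ and $2\nu_k\alpha_{ijk}$. Therefore
\begin{equation}\label{equal}
\lambda_i=\mu_j=\nu_k\quad\text{whenever}\quad\alpha_{ijk}\neq0.
\end{equation}

If $\mu_j>0$, then $Z_j$ has rank $2$, and by~\eqref{equal} its columns lie in
the $\mu_j$-eigenspace of $G_1$. So $\mu_j$ is a multiple eigenvalue of $G_1$.
Since $\dim V_1=3$, there is only one such eigenvalue, say $\mu$, and its
multiplicity is $2$ or $3$. Hence $G_2/\mu$ is an orthogonal projection. If
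$\lambda_i>0$, then some $\alpha_{ijk}\neq0$, so $\lambda_i=\mu$
by~\eqref{equal}. Thus $G_1/\mu$ is a projection of rank $2$ or $3$, and
$G_2/\mu$ has the same rank because it has the same trace.
\end{proof}

\section{The case $(m_1,m_2)=(3,4)$}

\begin{theorem}[Chi~\cite{C2}]
For an isoparametric hypersurface in $S^{15}$ with four principal curvatures
and multiplicities $(3,4)$, the focal manifold $M_+$ contains points of
Condition A, and the hypersurface is of OT-FKM type.
\end{theorem}

\begin{proof}
Fix $z\in M_-$, and let $S^4$ be the unit sphere of $N_z$. Each $n\in S^4$
determines a normal circle with $x_2=z$ and $x_4=n$. For this circle
$V_2=N_z\cap n^\perp=T_nS^4$, while $V_3$ and $V_1$ are the images of the
projections $\Pi_\pm:=(S_n^2\pm S_n)/2$. By~\eqref{alpha},
$$
\ip{G_2v}{v}=\tfrac12|\Pi_+S_v\Pi_-|^2,
$$
so $G_2$ is a continuous field of endomorphisms of $TS^4$.

Suppose that $\alpha\neq0$ for every $n$. By Lemma~\ref{projection}, dividing
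$G_2$ by its largest eigenvalue gives a continuous field of orthogonal
projections. Their rank is constant, equal to $2$ or $3$. Hence
$TS^4=E\oplus E^\perp$ for two subbundles with ranks between $1$ and $3$. Both
are orientable, since $S^4$ is simply connected, and their Euler classes
vanish, since $H^i(S^4;{\mathbb Z})=0$ for $1\leq i\leq3$. The product formula
then gives $e(TS^4)=0$, contrary to $\chi(S^4)=2$.

So $\alpha=0$ for some normal circle, and Proposition~\ref{criterion} gives
both assertions.
\end{proof}

\section{Concluding remarks}
The proof yields a little more than the statement. Since $z$ was arbitrary,
every point of $M_-$ is at distance $\pi/4$ from a point of Condition A. Also,
in suitable orthonormal coordinates $F$ is given by~\eqref{first}
or~\eqref{second}, so one sees directly that there are at most two
isoparametric families with these multiplicities, up to congruence.

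Lemma~\ref{parity} holds, with the same proof, on any focal manifold of
codimension at least $3$ of a hypersurface with four principal curvatures. The
particular values $3$ and $4$ are essential in Corollary~\ref{slices}, where a
slice has room for only one pair of nonzero singular values. For the
multiplicities $(7,8)$ there is room for three pairs. So although $TS^8$ does
not split either, the argument given here does not cover that case.

\end{document}
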